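\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amscd,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spec}{Spec}
\newcommand\sB{{\mathcal B}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sL{{\mathcal L}}
\newcommand\sM{{\mathcal M}}
\newcommand\sO{{\mathcal O}}
\newcommand\sQ{{\mathcal Q}}
\newcommand\sT{{\mathcal T}}
\newcommand\sU{{\mathcal U}}
\newcommand\sW{{\mathcal W}}
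\newcommand\sZ{{\mathcal Z}}
\newcommand\m{{\mathfrak m}}
\newcommand\D{{\mathbf D}}
\newcommand\FinL{{\mathbf{FinL}}}
\newcommand\ev{{\mathrm{ev}}}

\begin{document}
\title{Horrocks Correspondence on ACM Schemes and on Smooth Projective Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On any ACM scheme of dimension at least two, we show that the category of vector bundles modulo ACM bundles is equivalent to a category of pairs, made of an intermediate cohomology complex and a system of socle elements. This determines which of the socle modules of Malaspina and Rao come from bundles. In the smooth case we find the smallest set of ACM bundles whose socle elements identify a given bundle. We then remove the ACM hypothesis. On every smooth projective variety of dimension at least two, vector bundles correspond bijectively to certain finite length data, defined over an Artinian reduction that depends only on the variety.
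\end{abstract}

\section*{Introduction}

Horrocks \cite{Ho} proved that a vector bundle on projective space is determined, up to line bundle summands, by a complex carrying its intermediate cohomology, and that every such complex comes from a bundle. Walter \cite{Wa} stated this as an equivalence with a subcategory of the derived category, and Coand\u a \cite{Co} treated coherent sheaves. On other varieties the complex no longer suffices, even up to ACM summands. Malaspina and Rao supplied further invariants, first on the quadric surface \cite{MR1} and then on any smooth ACM variety $X$ \cite{MR}.

They attach to a bundle $\sE$ a map $\beta:\sF\to\sE$, where $\sF$ is built from the complex. For each ACM bundle $\sB$, the kernel of $H^1_*(\beta\otimes 1_{\sB^\vee})$ consists of ``socle elements'' of $\sF$. They prove that $\sF$ and these kernels determine $\sE$ up to ACM summands \cite[Theorem 1.10]{MR}. For existence they show that the whole socle modules of finitely many $\sB$ occur as kernels \cite[Theorem 1.15]{MR}. They describe all possible kernels on quadrics and on the Veronese surface, and leave the general case open.

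In Section 1 we answer this question (Corollary \ref{exist}) and obtain an equivalence of categories on every ACM scheme, smooth or not (Theorem \ref{main1}). The invariants have to be modified for this. When $X$ is not arithmetically Gorenstein the kernels depend on the choice of $\beta$, and only a part of them is an invariant of $\sE$.

Most ACM varieties carry very large families of ACM bundles \cite{FP}, so one would like to use only a few $\sB$. In Section 2 we find exactly which $\sB$ are needed to tell a given bundle from all others (Theorem \ref{test}). No indecomposable non-free ACM bundle can be dispensed with for all $\sE$ at once. One fixed ACM bundle is nevertheless enough to decide whether a given map is an isomorphism.

In Section 3 we drop the ACM hypothesis on $X$. There may now be no non-zero ACM bundle at all \cite{An}, and we show that no bundle can play the part of $\sF$ unless $\sO_X$ is ACM. We give instead a correspondence that makes no use of ACM bundles (Theorem \ref{main2}). A system of parameters $x$ is fixed, depending only on $X$, and the intermediate cohomology complex is glued to a module over the Koszul complex of $x^t$. Isomorphism classes of bundles are then in bijection with those data for $t=2$ which lift to $t=6$. No summands are discarded, and no bound is placed on rank or cohomology. This second correspondence is a bijection rather than an equivalence of categories, and we do not claim that $6$ is the best exponent.

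Several of the tools come from elsewhere. Section 1 builds on the $\gamma$-sequence and Proposition 1.9 of \cite{MR}, which go back to Cohen-Macaulay approximation \cite{AB}. Section 2 follows the pattern of Auslander's morphisms determined by objects (see \cite{Ri}). Section 3 is modelled on Maranda's theorems for lattices \cite{Ma}. For maximal Cohen-Macaulay modules over Cohen-Macaulay isolated singularities, the uniqueness half is due to Dieterich and Yoshino (\cite{Di}, \cite[Chapter 6]{Yo}); see also \cite{CHP} for generalized Cohen-Macaulay modules. We use the derived Noether different of Iyengar and Takahashi \cite{IT}, and the idea of finding a module as a summand of a syzygy of its reduction (\cite{ADS}, \cite{Ta}).

The last section illustrates the modified invariants on the Veronese surface.

\section{Socle systems on ACM Schemes}

Let $X$ be a closed subscheme of dimension $n\geq 2$ of a projective space over a field $k$. We always assume that $X$ is either ACM, or smooth and geometrically connected. Let $A=H^0_*(\sO_X)$, with irrelevant ideal $\m$. Modules are graded, maps have degree zero, and a lower star denotes the sum over all twists. For a vector bundle $\sE$ we write $E=H^0_*(\sE)$, and similarly with other letters. This identifies bundles with the finitely generated modules of depth at least $2$ that are locally free away from $\m$. We have $H^{i}_*(\sE)=H^{i+1}_\m(E)$ for $i\geq1$, and $\sE$ is called ACM if these modules vanish for $1\leq i\leq n-1$. Endomorphism algebras are finite dimensional, so the Krull-Schmidt theorem holds.

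Let $\D(A)$ be the derived category of graded modules. A complex is \emph{finite} if its total cohomology is finitely generated. A finite complex $D$ has \emph{maximal depth} if $H^i_\m(D)=0$ for all $i\leq n$. Let $\FinL\subset\D(A)$ be the full subcategory of complexes whose cohomology has finite length and lies in degrees $1,\dots,n-1$. The \emph{intermediate cohomology complex} of $\sE$ is
$$C(\sE)=(\tau_{\leq n}R\Gamma_\m E)[1]\in\FinL .$$
It satisfies $H^i(C(\sE))=H^i_*(\sE)$ for $1\leq i\leq n-1$, and comes with a natural morphism $u_\sE:C(\sE)[-1]\to E$. We use the same letter for a morphism and its shifts.

\begin{lemma}\label{adj}
For $P\in\FinL$, the map $\phi\mapsto u_\sE\phi$ is a bijection $\Hom(P,C(\sE))\to\Hom(P[-1],E)$. The following are equivalent: $\phi$ is an isomorphism; $H^i_\m(u_\sE\phi)$ is an isomorphism for all $i\leq n$; the cone of $u_\sE\phi$ has maximal depth.
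\end{lemma}
\begin{proof}
The cohomology of $P[-1]$ is $\m$-torsion and lies in degrees $\leq n$. So in $\Hom(P[-1],E)$ we may replace $E$ by $R\Gamma_\m E$, and then by $\tau_{\leq n}R\Gamma_\m E$. The rest follows from $H^i_\m(P[-1])=H^{i-1}(P)$, which is zero for $i=n+1$.
\end{proof}

We represent each $P\in\FinL$ by its minimal free resolution, and write $P^{\geq i}$ for the na\"\i ve truncations. Let $F$ and $G$ be the kernel and the image of $P^0\to P^1$:
$$\Psi:\quad 0\to F\to P^0\to G\to 0.$$
The sheafification of $P$ is exact and bounded above, so $\sF=\tilde F$ and $\tilde G$ are bundles. The triangle $P^{\geq0}\to P\to F[1]$ gives a morphism $c:P[-1]\to F$ with cone $P^{\geq 0}$. Since $P^{\leq 0}$ resolves $G$, for any module $L$ we have
\begin{equation}\label{hom}
\Hom(P[-1],L)=\Ext^1_A(G,L)=\coker\,[\Hom(P^0,L)\to\Hom(F,L)].
\end{equation}
Here a map $\beta:F\to L$ corresponds to $\beta c$ and to the push-out $\beta_*\Psi$.

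For the rest of this section $X$ is ACM. Then $P^{\geq0}$ has maximal depth, so $c$ identifies $P$ with $C(\sF)$. In the language of \cite{MR}, $\sF$ is the minimal Horrocks data bundle of $P$, and $(\sF,\beta)$ is a \emph{Horrocks datum} for $\sE$ if $\beta:\sF\to\sE$ is an isomorphism on intermediate cohomology. Every $\sE$ has one: take $P=C(\sE)$ and write $u_\sE=\beta c$.

\begin{lemma}{\bf ($\gamma$-sequence, \cite[Theorem 1.6]{MR})}\label{gamma}
Let $P=C(\sE)$, and let
$$\gamma:\quad 0\to E\to M\xrightarrow{\rho}G\to0$$
be the extension corresponding to $u_\sE$. Then $M=H^0_*(\sM_\sE)$ for an ACM bundle $\sM_\sE$.
\end{lemma}
\begin{proof}
Clearly $\tilde M$ is a bundle. For $i<n$ the connecting map of $\gamma$ is the composite of isomorphisms $H^i_\m(G)\to H^{i+1}_\m(F)\to H^{i+1}_\m(E)$. The triangle $P^{\geq1}\to P\to G$ gives $H^n_\m(G)=0$, because $H^n_\m(P)=H^{n+1}_\m(P^{\geq 1})=0$. Hence $H^i_\m(M)=0$ for $i\leq n$.
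\end{proof}

Let $\sB$ be an ACM bundle. Following \cite{MR}, a class in $H^1(\sF\otimes\sB^\vee)$ is a $\sB$-\emph{socle element} if it vanishes when pulled back to a free cover of $B$. This says that the extension is exact on $H^0_*$. So the socle elements form the subspace $\Ext^1_A(B,F)$.

\begin{definition}
The space of \emph{reduced socle elements} is
$$S_P(\sB)=\ker\,[\Ext^1_A(B,F)\to\Ext^1_A(B,P^0)]=\{g^*\Psi\mid g:B\to G\}.$$
A \emph{socle system} $V$ on $P$ is a choice of a subspace $V(\sB)\subseteq S_P(\sB)$ for every ACM bundle $\sB$, such that $f^*V(\sB)\subseteq V(\sB')$ for all $f:\sB'\to\sB$. The pull-backs of one element $\xi\in S_P(\sB)$ form a socle system $\langle\xi\rangle$. Systems of this form are called \emph{finitely generated}.
\end{definition}

Finitely many generators can be combined into one by taking a direct sum. If $X$ is arithmetically Gorenstein, then $\Ext^1_A(B,P^0)=0$ and every socle element is reduced.

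A morphism $\phi:P\to P'$ induces a map $F\to F'$, unique up to maps that factor through the inclusion $F\subseteq P^0$. Such maps kill $S_P$. Hence $\phi_*:S_P\to S_{P'}$ is well defined. For the same reason any $w=\beta c:P[-1]\to E$ defines a socle system
$$V_w(\sB)=\ker\,[\beta_*:S_P(\sB)\to\Ext^1_A(B,E)]$$
which does not depend on the choice of $\beta$. Note that $V_{w\phi}=\phi_*^{-1}V_w$. We write $V_\sE$ for the system $V_{u_\sE}$ on $C(\sE)$.

\begin{proposition}\label{factor}
We have $V_\sE=\langle\rho^*\Psi\rangle$. A morphism $w:C(\sE)[-1]\to E'$ equals $\sigma u_\sE$ for some $\sigma:E\to E'$ if and only if $V_\sE\subseteq V_w$. Moreover $\sigma u_\sE=0$ if and only if $\sigma$ extends to $M$.
\end{proposition}
\begin{proof}
Let $\gamma'\in\Ext^1_A(G,E')$ correspond to $w$. An element $g^*\Psi$ lies in $V_w$ exactly when $g^*\gamma'=0$. In particular it lies in $V_\sE$ exactly when $g$ factors through $\rho$. This gives the first claim, and shows that $V_\sE\subseteq V_w$ means $\rho^*\gamma'=0$. The other claims follow from the exact sequence
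$$\Hom(M,E')\to\Hom(E,E')\to\Ext^1_A(G,E')\xrightarrow{\rho^*}\Ext^1_A(M,E'),$$
whose middle map is $\sigma\mapsto\sigma_*\gamma$.
\end{proof}

Let $\mathbf{Hor}(X)$ be the category of pairs $(P,V)$, with $P\in\FinL$ and $V$ a finitely generated socle system on $P$. A morphism $(P,V)\to(P',V')$ is a morphism $\phi:P\to P'$ with $\phi_*V\subseteq V'$.

\begin{theorem}{\bf (Correspondence on ACM schemes)}\label{main1}
The functor $\sE\mapsto(C(\sE),V_\sE)$ is an equivalence from the category of vector bundles on $X$, modulo maps that factor through ACM bundles, to $\mathbf{Hor}(X)$. It gives a bijection between isomorphism classes of bundles without ACM summands and isomorphism classes of pairs $(P,V)$.
\end{theorem}
\begin{proof}
Let $\phi:C(\sE)\to C(\sE')$. By Lemma \ref{adj}, $\phi=C(\sigma)$ if and only if $u_{\sE'}\phi=\sigma u_\sE$. By Proposition \ref{factor}, such a $\sigma$ exists if and only if $V_\sE\subseteq\phi_*^{-1}V_{\sE'}$. So the functor is well defined and full. If $C(\sigma)=0$, then $\sigma$ factors through the ACM bundle $\sM_\sE$. Conversely $C$ vanishes on ACM bundles. So the functor is faithful on the quotient category.

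Given $(P,\langle\xi\rangle)$ with $\xi\in S_P(\sB)$, form the extension
\begin{equation}\label{ext}
\xi:\quad 0\to F\xrightarrow{\beta}E\to B\to 0.
\end{equation}
Since $H^i_\m(B)=0$ for $i\leq n$, the module $E$ defines a bundle with Horrocks datum $(\sF,\beta)$. For each $\sB'$, the kernel of $\beta_*$ on $\Ext^1_A(B',F)$ is $\{f^*\xi\mid f:B'\to B\}$. Thus $(C(\sE),V_\sE)\cong(P,\langle\xi\rangle)$.

Finally, if $\sE$ has no ACM summand, its endomorphisms that factor through ACM bundles lie in the radical of $\End(\sE)$. So a map between two such bundles that is invertible in the quotient category is invertible.
\end{proof}

The same extension describes the unreduced kernels considered in \cite{MR}.

\begin{corollary}{\bf (Existence)}\label{exist}
Let $\sB_1,\dots,\sB_r$ be ACM bundles, and let $V_i\subseteq H^1_*(\sF\otimes\sB_i^\vee)$ be graded subspaces of socle elements. There is a bundle with Horrocks datum $(\sF,\beta)$ and $V_i=\ker H^1_*(\beta\otimes1_{\sB_i^\vee})$ for all $i$ if and only if $f^*V_j\subseteq V_i$ for all $i,j,a$ and all $f:\sB_i(a)\to\sB_j$.
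\end{corollary}
\begin{proof}
The condition is necessary because $f^*$ commutes with $\beta_*$. Conversely, the $V_i$ are finite dimensional. Homogeneous bases for them combine into one class $\xi\in\Ext^1_A(B,F)$, where $\sB$ is a sum of twists of the $\sB_i$. For the extension (\ref{ext}), the $i$-th kernel is spanned by the pull-backs of all the basis elements to twists of $\sB_i$. By the condition, this span is $V_i$.
\end{proof}

On projective space all ACM bundles are free and $S_P=0$, so Theorem \ref{main1} is the equivalence of Horrocks.

\section{Test bundles}

In this section $X$ is smooth and ACM. By Auslander and Reiten \cite{AR}, every indecomposable non-free ACM bundle $\sB$ then has an almost split sequence. This is a non-split exact sequence of graded maximal Cohen-Macaulay modules
\begin{equation}\label{ar}
\alpha:\quad 0\to Z\to Y\xrightarrow{p}B\to0
\end{equation}
with two properties. Every map from such a module to $B$ that is not a split surjection lifts to $Y$. Every map from $Z$ to such a module that is not a split injection extends to $Y$.

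Given $\sE$, sheafify the first $n-1$ steps of the minimal free resolution of $H^0_*(\sE\otimes\omega_X^{-1})$:
$$0\to\sT_\sE\to\sQ_{n-2}\to\dots\to\sQ_0\to\sE\otimes\omega_X^{-1}\to0 .$$
The syzygy module $T=H^0_*(\sT_\sE)$ has depth at least $2+(n-1)$, so $\sT_\sE$ is an ACM bundle. The next lemma is a form of Auslander-Reiten duality.

\begin{lemma}\label{dual}
For ACM bundles $\sB$, the space $\Ext^1_A(B,E)$ is naturally dual to $\Hom(T,B)$ modulo the maps that factor through free modules.
\end{lemma}
\begin{proof}
By Serre duality, the dual of $\Ext^1_X(\sB,\sE)$ is $\Ext^{n-1}_X(\sE\otimes\omega_X^{-1},\sB)$. As $\sB$ is ACM, this is the cokernel of $\Hom(Q_{n-2},B)\to\Hom(T,B)$. Let $L\to B$ be a free cover. Then $\Ext^1_A(B,E)$ is the kernel of $\Ext^1_X(\sB,\sE)\to\Ext^1_X(\tilde L,\sE)$. Its dual is obtained by dividing further by the maps that factor through $L\to B$. These are all the maps that factor through a free module.
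\end{proof}

\begin{definition}
Let $\sE$ have no ACM summands. A set $\Sigma$ of isomorphism classes of indecomposable ACM bundles \emph{tests} $\sE$ if the following holds. Whenever $\sE'$ has no ACM summands, and some isomorphism $C(\sE)\cong C(\sE')$ carries $V_\sE(\sB)$ onto $V_{\sE'}(\sB)$ for all $\sB\in\Sigma$, we have $\sE'\cong\sE$.
\end{definition}

Different twists count as different bundles here. In \cite[Theorem 1.10]{MR}, the bundles $\sB$ depend on $\sE'$ as well as on $\sE$.

\begin{theorem}{\bf (Uniqueness)}\label{test}
Let $\sE$ have no ACM summands. Then $\Sigma$ tests $\sE$ if and only if it contains every non-free indecomposable summand of $\sM_\sE\oplus\sT_\sE$.
\end{theorem}
\begin{proof}
Put $P=C(\sE)$, $V=V_\sE$ and $u_\sE=\beta c$. Suppose that $\Sigma$ contains these summands, and let $V'$ be a socle system that agrees with $V$ on $\Sigma$. Since $S_P$ vanishes on free bundles, $V$ and $V'$ agree on $\sM_\sE$ and on $\sT_\sE$. The first fact gives $V=\langle\rho^*\Psi\rangle\subseteq V'$. Suppose that some $\xi\in V'(\sB)$ has $\beta_*\xi\neq0$. By Lemma \ref{dual}, $\beta_*\xi$ pairs non-trivially with some $f:T\to B$. Then $\beta_*f^*\xi$ pairs non-trivially with $1_T$. So $f^*\xi$ lies in $V'(\sT_\sE)$ but not in $V(\sT_\sE)$, a contradiction. Hence $V'=V$, and $\Sigma$ tests $\sE$ by Theorem \ref{main1}.

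Conversely, let $\sB$ be one of the summands, with almost split sequence (\ref{ar}). We will find a finitely generated $V'$ that agrees with $V$ on all other indecomposable ACM bundles, and has $\dim V'(\sB)\neq\dim V(\sB)$. Then $(P,V')\not\cong(P,V)$, so by Theorem \ref{main1} no set omitting $\sB$ tests $\sE$.

First let $M=B\oplus M_1$, with inclusion $\iota:B\to M$. Let $V'$ be generated by the pull-back of $\rho^*\Psi$ along $p\oplus1:Y\oplus M_1\to M$. Then $V'\subseteq V$, with equality on all indecomposable bundles other than $\sB$. Suppose that $(\rho\iota)^*\Psi\in V'(\sB)$. Let $j:P^0\to M$ be the map in the push-out $\gamma=\beta_*\Psi$. Then
$$\rho\iota=\rho(p\oplus1)h+\rho jg$$
for some $h:B\to Y\oplus M_1$ and $g:B\to P^0$. So $\iota-(p\oplus 1)h-jg$ maps $B$ into $E$. Its composite with the projection $M\to B$ is the identity minus two non-units of the local ring $\End(B)$. This makes $B$ a summand of $E$, which is excluded. Thus $V'(\sB)\neq V(\sB)$.

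Now let $\iota:B\to T$ be a split injection. Choose a non-zero linear form $\mu$ on $\End(B)$ that vanishes on the radical. By Lemma \ref{dual}, the form $g\mapsto\mu(g\iota)$ defines a non-zero class $e\in\Ext^1_A(B,E)$. It satisfies $f^*e=0$ whenever $f:\sB'\to\sB$ is a map of ACM bundles that is not a split surjection. In particular $p^*e=0$, so $e=h_*\alpha$ for some $h:Z\to E$. The composite $Z\to E\to M$ is not a split injection, since $\sE$ has no ACM summand. So it extends to $Y$, and $e$ maps to zero in $\Ext^1_A(B,M)$. Therefore $e=g^*\gamma=\beta_*(g^*\Psi)$ for some $g:B\to G$. The system $V'=V+\langle g^*\Psi\rangle$ has the required properties.
\end{proof}

\begin{corollary}\label{all}
Let $\Sigma$ be closed under twists. Suppose that it tests every bundle without ACM summands whose only intermediate cohomology is $H^1_*=k$. Then $\Sigma$ contains every non-free indecomposable ACM bundle.
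\end{corollary}
\begin{proof}
Take $P\cong k[-1]$, so that $G=\m$. Let $\sB$ be non-free and indecomposable. After twisting $\sB$, choose a minimal generator $g:B\to A$ of $\Hom_*(B,A)$. Its image lies in $\m$. It does not lift to $P^0$, since maps that lift lie in $\m\Hom_*(B,A)$. So $\xi=g^*\Psi$ is non-zero. The systems $\langle p^*\xi\rangle\subseteq\langle\xi\rangle$ agree on all indecomposable bundles other than $\sB$. They differ on $\sB$, because $\xi=(ph)^*\xi$ is impossible for the nilpotent endomorphisms $ph$ of $B$. Now apply Theorem \ref{main1}.
\end{proof}

Thus finitely many ACM bundles and their twists test all bundles only when $X$ has finite Cohen-Macaulay type. Over $\mathbb C$, by \cite{EH}, this means that $X$ is a linear space, a quadric, the Veronese surface or the cubic surface scroll.

The situation is better when a map is given. Let $\sB_X$ be the direct sum of $\omega_X$ and the sheaves of the $(n+1)$-st and $(n+2)$-nd syzygies of the $A$-module $k$. This is an ACM bundle depending only on $X$. Compare \cite[Theorem 1.11]{MR}, where the ACM bundles depend on $\sE'$.

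\begin{theorem}
Let $\sE,\sE'$ have no summand $\omega_X(a)$. Suppose that $\sigma:\sE\to\sE'$ induces isomorphisms on $H^i_*$ for $1\leq i\leq n-1$, and that $H^1_*(\sigma\otimes1_{\sB_X^\vee})$ is an isomorphism. Then $\sigma$ is an isomorphism.
\end{theorem}
\begin{proof}
Generators of $\Hom_*(\sE,\omega_X)$ give an inclusion of bundles $w:\sE\to\sW$, where $\sW$ is a sum of twists of $\omega_X$. By Serre duality $H^n_*(w)$ is injective. So in the sequence
$$0\to\sE\xrightarrow{(\sigma,w)}\sE'\oplus\sW\to\sZ\to0$$
the bundle $\sZ$ is ACM, and the sequence is exact on $H^0_*$. The hypotheses show that $\sigma$ is an isomorphism on $\sB_X$-socle elements, hence on $\Ext^j_A(k,-)_*$ for $j=n+2,n+3$. These two functors vanish on $W$. Therefore $\Ext^{n+2}_A(k,Z)_*=0$.

This module is dual to $\Tor_1^A(k,\Hom_*(\sZ,\omega_X))$. So $\Hom_*(\sZ,\omega_X)$ is free, and $\sZ$ is a sum of twists of $\omega_X$. The class of the sequence is killed by $\sigma_*$, which is injective on $\Ext^1_X(\sZ,\sE)$. Hence the sequence splits. Since $\sE$ and $\sW$ have no common summand, $\sigma$ itself is a split injection. Finally $\sE\oplus\sZ\cong\sE'\oplus\sW$ gives $\sE\cong\sE'$ by Krull-Schmidt, so $\sigma$ is an isomorphism.
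\end{proof}

\section{Smooth Projective Varieties}

Now let $X$ be smooth, but not necessarily ACM. We will use the following observation twice. Let $Q$ be a bounded minimal free complex over a graded ring of depth $t$, with first non-zero term $Q^s$. Then $H^i_\m(Q)=0$ for $i<s+t$, while
\begin{equation}\label{depth}
H^{s+t}_\m(Q)=\ker\,[H^t_\m(Q^s)\to H^t_\m(Q^{s+1})]\neq0,
\end{equation}
because this kernel contains the socle of $H^t_\m(Q^s)$.

In Theorem \ref{main1} the pair $(P,0)$ corresponds to $\sF$, and every morphism $C(\sF)\to C(\sE)$ comes from a map of bundles. Bundles with this property are special to the ACM case.

\begin{proposition}
Suppose that $\sE_0$ is not ACM, and that for all bundles $\sE$ every morphism $C(\sE_0)\to C(\sE)$ comes from a map $\sE_0\to\sE$. Then $A$ is Cohen-Macaulay.
\end{proposition}
\begin{proof}
Let $P=C(\sE_0)$ and $u_{\sE_0}=\beta c$. By Lemma \ref{adj} and the hypothesis, $c=s\beta c$ for some $s:E_0\to F$. By (\ref{hom}), $1-s\beta$ extends to a map $P^0\to F$. Since $F\subseteq\m P^0$, the image of $1-s\beta$ lies in $\m F$. So $s\beta$ is an automorphism and $\beta$ is a split injection. As $H^i_\m(\beta c)$ is an isomorphism for $i\leq n$, so is $H^i_\m(c)$. Hence $F\neq0$, so that $P^0\neq 0$, and $\cone(c)=P^{\geq0}$ has maximal depth. By (\ref{depth}), $A$ has depth $n+1$.
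\end{proof}

We therefore turn to a different kind of data. For a sequence $y$ of homogeneous elements, $K(y)$ denotes the Koszul complex over $A$, placed in degrees $\leq0$. It is a commutative differential graded algebra. Unmarked tensor products of modules and complexes are over $A$.

\begin{lemma}\label{koszul}
Let $y$ be a homogeneous system of parameters of $A$, and let $D$ be a finite complex with minimal free resolution $Q$ over the polynomial ring $k[y]$. The following are equivalent: $D$ has maximal depth; $Q^i=0$ for $i<0$; $D\otimes K(y)\in\D^{\geq0}$.
\end{lemma}
\begin{proof}
Use (\ref{depth}) over $k[y]$, and the quasi-isomorphism $D\otimes K(y)\simeq Q\otimes_{k[y]}k$.
\end{proof}

Let $J\subseteq A$ be the common annihilator of the modules $\Hom_*(D,L[1])$, where $D$ has maximal depth and $L\in\D^{\leq0}$ is finite. This homogeneous ideal depends only on the embedded variety $X$. The proof of the next lemma is the argument of \cite[Section 2]{IT}.

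\begin{lemma}\label{ann}
The ideal $J$ contains a power of $\m$.
\end{lemma}
\begin{proof}
These Hom modules commute with extension of $k$, so we may assume that $k$ is algebraically closed. Let $q\neq\m$ be a closed point of $\Spec A$. It is a smooth point. So $n+1$ general linear forms $l_i$ are a system of parameters, and $\Spec A\to\Spec R$ is \'etale at $q$, where $R=k[l_0,\dots,l_n]$.

Let $\Theta$ be the Koszul complex of the elements $l_i\otimes1-1\otimes l_i$ over $A^e=A\otimes_kA$, and let $\mu:\Theta\to A$ be given by multiplication. Then $\mu$ is a quasi-isomorphism at the point $(q,q)$. Since Hom between finite complexes commutes with localization, the image of
$$\mu_*:\Hom_{\D(A^e)}(A,\Theta)_*\to\Hom_{\D(A^e)}(A,A)_*=A$$
contains a homogeneous element $z\notin q$. Tensoring with $D$, we see that multiplication by $z$ on $D$ factors through $\Theta\otimes D\cong A\otimes^L_RD$. But
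$$\Hom_{\D(A)}(A\otimes^L_RD,L[1])_*=\Hom_{\D(R)}(D,L[1])_*=0,$$
since over $R$ the complex $D$ has a free resolution in degrees $\geq0$. So $z\in J$, and $J$ has no zero other than possibly $\m$.
\end{proof}

Fix once and for all a homogeneous system of parameters $x_0,\dots,x_n$ in $J$, and put $K_t=K(x_0^t,\dots,x_n^t)$. For $s\leq t$ there is an algebra map $K_t\to K_s$, given on Koszul generators by $e_i\mapsto x_i^{t-s}e_i$. For an object or a morphism $N$ of the derived category $\D(K_t)$, write $N_s=N\otimes^L_{K_t}K_s$. If $X$ is ACM, $K_t$ can be replaced by the Artinian ring $A/(x_0^t,\dots,x_n^t)$.

\begin{definition}
A \emph{datum of level $t$} is a triple $(P,N,u)$, where $P\in\FinL$, $N\in\D^{\leq0}(K_t)$ is finite, and $u:P[-1]\otimes K_t\to N$ is a morphism in $\D(K_t)$ with
$$\cone(u)_s\in\D^{\geq0}\quad\text{for }1\leq s\leq t.$$
An isomorphism of data is a pair of isomorphisms $P\cong P'$, $N\cong N'$ that commutes with $u,u'$.
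\end{definition}

Both $P$ and $N$ have finite dimensional cohomology. For $s\leq t$ the displayed condition shows that $N_s$ is bounded, so the \emph{reduction} $(P,N_s,u_s)$ is a datum of level $s$. By Lemmas \ref{adj} and \ref{koszul}, every bundle $\sE$ has data
$$h_t(\sE)=(C(\sE),\,E\otimes K_t,\,u_\sE\otimes1),$$
and $h_t(\sE)$ reduces to $h_s(\sE)$. We need two lemmas to go back from data to bundles.

\begin{lemma}{\bf (Lifting maps)}\label{lift}
Let $P\in\FinL$, and let $u:P[-1]\to E$ and $v:P[-1]\to E'$ be morphisms to finitely generated modules. Suppose that each $x_i$ kills $\Hom_*(\cone(u),L[1])$ for all finite $L\in\D^{\leq0}$. Let $r\geq 1$, and let $\psi:E\otimes K_{r+1}\to E'\otimes K_{r+1}$ be a morphism in $\D(K_{r+1})$ with $\psi(u\otimes1)=v\otimes1$. Then there is a map $\sigma:E\to E'$ with $\sigma u=v$ and $\sigma\otimes1_{K_r}=\psi_r$.
\end{lemma}
\begin{proof}
Let $D=\cone(u)$, and represent $v$ by a map of complexes. For any sequence $y$, let $Z(y)$ be the mapping cone of $P[-1]\to E'\subseteq E'\otimes K(y)$. Then
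$$\tau_{\leq0}D=E,\qquad \tau_{\leq0}Z(y)=E'\otimes K(y),\qquad\tau_{\geq1}D=\tau_{\geq1}Z(y)=P.$$
So the morphisms $D\to Z(y)$ that induce the identity on $P$ give, on applying $\tau_{\leq0}$, exactly the morphisms $E\to E'\otimes K(y)$ in $\D(A)$ that are compatible with $u$ and $v$. By adjunction, $\psi$ thus comes from a morphism $f_{n+1}:D\to Z(x_0^{r+1},\dots,x_n^{r+1})$.

For $j=n,\dots,0$ we construct $f_j:D\to Z(x_0^{r+1},\dots,x_{j-1}^{r+1})$, in such a way that all the $f_j$ have the same composite to $Z(x_0^r,\dots,x_n^r)$. Put $y=(x_0^{r+1},\dots,x_{j-1}^{r+1})$ and $L=E'\otimes K(y)$. Omitting twists, we have a commutative diagram of complexes with exact rows
$$\begin{CD}
0@>>>Z(y)@>>>Z(y,x_j^{r+1})@>>>L[1]@>>>0\\
@. @| @VV{\lambda}V @VV{x_j}V\\
0@>>>Z(y)@>>>Z(y,x_j^{r})@>>>L[1]@>>>0.
\end{CD}$$
By hypothesis the composite of $\lambda f_{j+1}$ with the map to $L[1]$ is zero. So $\lambda f_{j+1}$ lifts to the required $f_j:D\to Z(y)$. At the end we have $f_0:D\to\cone(v)$, which induces the identity on $P$, and $\sigma=\tau_{\leq0}f_0$ has both properties.
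\end{proof}

For the next lemma put $K=K_3$ and $K^\vee=\Hom_*(K,A)$. As a $K$-module, $K^\vee$ is a twist of $K[-n-1]$. Let $\ev:K^\vee\to A$ be evaluation at $1$. Let $\eta:K\to K^\vee\otimes K=\Hom_*(K,K)$ be the map of $K\otimes K$-modules that sends $1$ to the identity. Through $K_6\to K$ in the first factor, $\eta$ is a map of modules over $\Gamma=K_6\otimes K$.

\begin{lemma}\label{retract}
The map $\eta$ has a left inverse $\theta$ in $\D(\Gamma)$. Regarded as a morphism in $\D(K)$ through the second factor, $\theta$ equals $\ev\otimes1$.
\end{lemma}
\begin{proof}
The algebra $\Gamma$ and the map $\eta$ are tensor products over $A$ of their analogues for the single elements $y=x_i^3$, and all the complexes involved are bounded and free over $A$. So for the first claim we may take $K=K(y)$ and $\Gamma=K(y^2)\otimes K$. Let $e$ and $f$ be the generators of $K(y)$ and $K(y^2)$. The elements
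$$\zeta=e\otimes1-1\otimes e,\qquad\epsilon=f\otimes1-y\otimes e$$
are cycles of square zero, with $K\otimes K=K\oplus K\zeta$ and $\Gamma=K\oplus K\epsilon$. The map $\Gamma\to K\otimes K$ sends $\epsilon$ to $y\zeta$.

The module $K^\vee\otimes K$ is free over $K\otimes K$ on $e^*\otimes1$, and the identity is $\pm\zeta\cdot(e^*\otimes 1)$. So up to a shift and a twist, $\eta$ is the inclusion in the lower row of the diagram of $\Gamma$-modules
$$\begin{CD}
0@>>>K\epsilon@>>>\Gamma@>>>K@>>>0\\
@. @VV{y}V @VVV @|\\
0@>>>K\zeta@>>>K\otimes K@>>>K@>>>0.
\end{CD}$$
Multiplication by $y$ is zero in $\D(\Gamma)$, because $y$ is the boundary of $1\otimes e$. Hence the connecting morphism of the lower row vanishes, and $\eta$ has a left inverse.

We return to $K=K_3$. The map $\ev\otimes1$ is a $K$-linear left inverse of $\eta$, with kernel $(K^\vee)^{\geq1}\otimes K$. Two left inverses in $\D(K)$ therefore differ by an element of
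$$\Hom_{\D(K)}((K^\vee)^{\geq1}\otimes K,K)=\Hom_{\D(A)}((K^\vee)^{\geq1},K).$$
This is zero, since $(K^\vee)^{\geq 1}$ is a bounded free complex in positive degrees.
\end{proof}

\begin{theorem}{\bf (Correspondence on smooth varieties)}\label{main2}
Let $X$ be a smooth projective variety of dimension $n\geq2$. Then $\sE\mapsto h_2(\sE)$ is a bijection from the isomorphism classes of vector bundles on $X$ to the isomorphism classes of data of level $2$ that are reductions of data of level $6$.
\end{theorem}
\begin{proof}
{\it Uniqueness.} Let $(\phi,\psi):h_2(\sE)\to h_2(\sE')$ be an isomorphism. The cone of $u_\sE$ has maximal depth, so Lemma \ref{lift} applies to $u=u_\sE$ and $v=u_{\sE'}\phi$, with $r=1$. It gives $\sigma:E\to E'$ such that $\sigma\otimes1_{K_1}$ is an isomorphism. Then $\cone(\sigma)\otimes K_1$ is exact, and $\sigma$ is an isomorphism by Nakayama's lemma.

{\it Existence.} Let $(P,N,u)$ be a datum of level $6$, and put $C=P[-1]$ and $K=K_3$. We will construct a bundle $\sE_0$ such that $N_3$ is a summand of $E_0\otimes K$, and then lift the projection onto this summand.

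Applying $-\otimes^L_{K_6}K^\vee$ to $u$ gives a morphism $u^\flat:C\otimes K^\vee\to N^\flat$. Tensoring $u$ over $K_6$ with $\eta$ and $\theta$, and using both parts of Lemma \ref{retract}, we get a commutative diagram in $\D(K)$:
\begin{equation}\label{big}
\begin{CD}
C\otimes K@>{1\otimes\eta}>>C\otimes K^\vee\otimes K@>{1\otimes\ev\otimes1}>>C\otimes K\\
@VV{u_3}V @VV{u^\flat\otimes1}V @VV{u_3}V\\
N_3@>{\eta_N}>>N^\flat\otimes K@>{\theta_N}>>N_3 .
\end{CD}
\end{equation}
Each row composes to the identity. Let $W$ be the homotopy push-out in $\D(A)$ of $1\otimes\ev$ and $u^\flat$, defined by the triangle
$$C\otimes K^\vee\xrightarrow{(1\otimes\ev,\,-u^\flat)}C\oplus N^\flat\xrightarrow{(w,\,j)}W\to .$$
Then $\cone(w)\cong\cone(u^\flat)$ is a twist of $\cone(u)_3[-n-1]$. Its cohomology has finite length and lies in degrees $\geq n+1$, so it has maximal depth. It also follows that the cohomology of $W$ has finite length and lies in degrees $\geq2$.

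Let $Q$ be the minimal free resolution of $W$ over $A$, and put
$$E_0=\coker\,[Q^{-1}\to Q^0]\cong\ker\,[Q^1\to Q^2].$$
This is the module of sections of a bundle $\sE_0$, and there is a triangle $Q^{\geq1}\to W\xrightarrow{q}E_0$. Put $v=qw:C\to E_0$. The octahedral axiom gives a triangle
$$\cone(w)\to\cone(v)\to Q^{\geq1}[1].$$
For finite $L\in\D^{\leq0}$ we have $\Hom_*(Q^{\geq1},L)=0$. So $\Hom_*(\cone(v),L[1])$ embeds in $\Hom_*(\cone(w),L[1])$, and is killed by $J$.

By the right square of (\ref{big}) and adjunction, $u_3$ and $\theta_N$ induce a morphism $W\to N_3$ in $\D(A)$. It factors through $q$, because $N_3\in\D^{\leq0}$. By adjunction again we get $\pi:E_0\otimes K\to N_3$ in $\D(K)$, with $\pi(v\otimes1)=u_3$ and $\pi(qj\otimes1)=\theta_N$. Put $\iota=(qj\otimes1)\eta_N$. Then $\pi\iota=\theta_N\eta_N=1$. The left square of (\ref{big}) and the relation $ju^\flat=w(1\otimes\ev)$ give
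$$\iota u_3=(qju^\flat\otimes1)(1\otimes\eta)=v\otimes1 .$$
So $\psi=\iota\pi$ is an idempotent endomorphism of $E_0\otimes K_3$ with $\psi(v\otimes1)=v\otimes1$.

By Lemma \ref{lift} with $r=2$, there is $\sigma\in\End(E_0)$ with $\sigma v=v$ and $\sigma\otimes1_{K_2}=\psi_2$. By Fitting's lemma $E_0=E\oplus E''$, with $\sigma$ invertible on $E$ and nilpotent on $E''$. Since $\sigma^mv=v$ for all $m$, the component of $v$ in $E''$ is zero, and from now on we regard $v$ as a morphism $C\to E$. The idempotent $\psi_2$ is invertible on $E\otimes K_2$ and nilpotent on $E''\otimes K_2$, so it is the projection onto $E\otimes K_2$. Hence $\pi_2$ restricts to an isomorphism $E\otimes K_2\to N_2$ which carries $v\otimes1$ to $u_2$.

In particular $\cone(v)\otimes K_2\cong\cone(u)_2\in\D^{\geq0}$, so $\cone(v)$ has maximal depth by Lemma \ref{koszul}. The summand $E$ of $E_0$ defines a bundle $\sE$. By Lemma \ref{adj}, $v=u_\sE\phi$ for an isomorphism $\phi:P\to C(\sE)$. Therefore $h_2(\sE)\cong(P,N_2,u_2)$.
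\end{proof}

\begin{remark}
One cannot replace $E\otimes K_t$ by an ordinary quotient $E/IE$, however small the fixed $\m$-primary ideal $I$ is. Let $X$ be ACM, and let $\sB$ be a non-free ACM bundle with free presentation $Q_1\to Q_0\to B\to0$. Choose a map of free modules $Q_1\to Q$ with entries in $I$ that is injective on every fibre over $X$. Then $E=\coker\,[Q_1\to Q_0\oplus Q]$ has projective dimension at most one and defines a bundle.

Let $E_1\subseteq E$ be the image of $Q$. Then $E/E_1=B$, so $C(\sE_1)\cong C(\sE)$. Modulo $I$, the inclusion $E_1\subseteq E$ becomes $Q/IQ\subseteq Q/IQ\oplus B/IB$. So $\sE$ and $\sE_1\oplus\sB$ have the same complex $C(\sE)$, the same quotient $E/IE$, and the same morphism $C(\sE)[-1]\to E/IE$. They are not isomorphic, because $B$ has infinite projective dimension.
\end{remark}

\section{The Veronese Surface}

Let $X\subset\mathbb P^5$ be the Veronese surface, $\sL=\sO_{\mathbb P^2}(1)$, $\sU=\Omega^1_X\otimes\sL$ and $H=H^0(\sL)$. Up to twist, the non-free indecomposable ACM bundles are $\sL^\vee$ and $\sU$ (see \cite[Section 3]{MR}). We take $P\cong k[-1]$, so that $\sF=\Omega^1_{\mathbb P^5}|_X\subset6\sO_X(-1)$.

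\begin{example}
As in Corollary \ref{all}, the reduced socle elements of the twists of $\sB=\sL^\vee$ or $\sU$ form the space $\Hom_*(B,A)/\m\Hom_*(B,A)$. Hence $S_P(\sL^\vee)=H$ and $S_P(\sU)=H^*$, and $S_P$ vanishes on all other twists. We have $\Hom(\sU,\sL^\vee)=0$ and $\Hom(\sL^\vee,\sU)=\wedge^2H$, and pull-back is the contraction $\wedge^2H\otimes H^*\to H$. The automorphisms of $P$ are scalars.

By Theorem \ref{main1}, the bundles with $H^1_*=k$ and no ACM summands correspond bijectively to the pairs of subspaces $V\subseteq H$, $W\subseteq H^*$ such that $\ker w\subseteq V$ for every non-zero $w\in W$. The bundle $\sE=\Omega^1_X$ has $\gamma$-sequence $0\to\sE\to3\sL^\vee\to\sO_X\to0$, so it corresponds to $(H,0)$.
\end{example}

The same bundle shows why the socle elements have to be reduced.

\begin{example}
Let $\beta:\sF\to\sE=\Omega^1_X$ be the natural map. By \cite[Example 3.3]{MR} there is an exact sequence
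$$0\to S_P(\sU)\to H^1(\sF\otimes\sU^\vee)\to6H^1(\sU^\vee(-1))\to0$$
of spaces of dimensions $3,9,6$, and $\beta$ maps the first space isomorphically onto $H^1(\sE\otimes\sU^\vee)$. So the unreduced kernel is a complement to $S_P(\sU)$.

We may add to $\beta$ the restriction of any map $6\sO_X(-1)\to\sE$ and still have a Horrocks datum. The line $H^1(\sU^\vee(-1))$ is spanned by the class of $0\to\sO_X(-1)\to3\sL^\vee\to\sU\to0$. Its connecting map $\Hom(\sO_X(-1),\sE)\to H^1(\sE\otimes\sU^\vee)$ is an isomorphism, because $H^0(\sE\otimes\sL)=H^1(\sE\otimes\sL)=0$. So these changes of $\beta$ add an arbitrary linear map $6H^1(\sU^\vee(-1))\to H^1(\sE\otimes\sU^\vee)$, and every complement to $S_P(\sU)$ occurs as the kernel.

On the other hand $\End(\sF)=k$, since an endomorphism that is zero on $H^1_*$ extends to $6\sO_X(-1)$, and $H^0(\sF(1))=0$. Thus the single bundle $\Omega^1_X$ has an $18$-dimensional family of pairwise non-isomorphic unreduced data, all with the same reduced part $(H,0)$.
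\end{example}

\end{document}
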